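# Thresholds for Weyl's polarization theorem in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam proved Weyl's polarization theorem for an $n$-dimensional integral representation with good dual, in characteristics above a non-explicit threshold that is quadratic in a null-cone degree. We remove the goodness hypothesis and obtain an explicit threshold that is linear in the null-cone degree. For every representation, in characteristic $p\ge n$, it is optimal up to a factor polynomial in $n$. We also show that the degrees of generators are bounded independently of the number of copies as soon as $p\ge n$, and that this fails for $p=n-1$. For $r\times r$ matrices, the threshold for Weyl's theorem drops from $2r^6+r^2$ to $r^5$ for semi-invariants, and from $r^2+1$ to $2r$ for invariants.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group of dimension $g\ge1$, and let $V$ be a rational $G$-module of dimension $n\geq 1$. Put
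$$P(m)=K[V^m]=\operatorname{Sym}(V^*\otimes K^m),\qquad R(m)=P(m)^G.$$
For a graded algebra $S$, let $\beta(S)$ be the least $d$ such that $S$ is generated in degrees $\le d$. The sequence $\beta_m=\beta(R(m))$ is nondecreasing. Consider the statement

> $W(\ell)$: for all $m\ge\ell$, the algebra $R(m)$ is generated by the $\mathrm{GL}_m$-translates of $R(\ell)$.

Equivalently, the translates of any generating set of $R(\ell)$ generate $R(m)$. The statement $W(\ell)$ implies $\beta_m\le\beta_\ell$ for all $m$. Weyl's theorem says that $W(n)$ holds in characteristic zero.

Let $\gamma\ge1$ be least such that homogeneous invariants of degree $\le\gamma$ cut out the null cone of $V^n$.

### Previous results

We call $(G,V)$ *integral* if it is the base change of a split reductive group over $\mathbb Z$ acting on a free $\mathbb Z$-module.

**Theorem (Derksen–Makam [DM, Theorem 1.10]).** *Suppose that $(G,V)$ is integral and that $V^*$ has a good filtration over $\mathbb Z$. Let $\delta$ be least such that $\mathbb Z[V^n]^G$ is finite over its subalgebra generated in degrees $\le\delta$. Then $W(n)$ holds if*
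$$p>2(n+1)\max\{2,\tfrac38n\delta^2\}+n.$$

They give no bound on $\delta$, and they pose the problem of making the threshold explicit. I know of no later improvement. Ganapathy [Ga] uses the theorem in the form "$p\gg0$".

Earlier, Knop [Kn] proved that polarization works in low degrees and applied this to finite groups. Grosshans [Gr3] showed that $R(m)$ lies in the $p$-root closure of the polarized algebra, and related equality to good filtrations.

### New results

Call $V$ *admissible* if $(G,V)$ is integral **or** $V^*$ has a good filtration over $K$. Fix a maximal torus $T$ and a basis of its character group. We say that the weights of a module are *bounded by* an integer $a\ge1$ if, for every weight $\chi$ and root $\alpha$, the coordinates of $\chi$ and the number $\langle\chi,\alpha^\vee\rangle$ have absolute value at most $a$.

**Theorem A.** *Let $V$ be admissible, with weights bounded by $a$.*

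1. *If $p>n(n+1)\gamma$, then $W(n)$ holds. In particular $\beta_m\le\beta_n$ for all $m$.*
2. *This condition is satisfied whenever $p>n(n+1)\,a\,(2ga)^g$.*
3. *Conversely, if $p\ge n$ and $W(n)$ holds, then $p\ge1+\dfrac{2\gamma}{n(n+1)}$.*

If $\gamma\ge2$, then $\gamma\le\delta$ by [DM, Lemma 8.3]. So part (1) lowers the Derksen–Makam threshold by a factor of at least $3\delta/4$. If $\gamma=1$, then $W(n)$ holds in every characteristic (§4).

By part (3), no threshold depending only on $n$ can guarantee $W(n)$: a one-dimensional torus with weights $1$ and $-k$ has $\gamma=k+1$. However, a degree bound independent of $m$ does have such a threshold, and we determine it exactly. Let $U_m\subset\mathrm{GL}_m$ be the upper unitriangular group.

**Theorem B.**

1. *Let $V$ be admissible, with weights bounded by $a$. If $p\ge n$, then for all $m$,*
$$\beta_m\le\beta\big(R(n)^{U_n}\big)\le n^3(2gna)^{g(g+1)}.$$
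2. *For every prime $p$, the integral representation $V=\operatorname{Sym}^pK^2$ of $\mathrm{SL}_2$, which has $n=p+1$, satisfies $\beta_m\ge m/4$ for all even $m\ge4$.*

**Theorem C.** *Let $V$ be the space of $r\times r$ matrices, $r\ge2$. Each conclusion below holds under the condition in the last column.*

| | Action | Conclusion | Condition in [DM, §1.1] | New condition |
|---|---|---|---|---|
| (1) | $\mathrm{SL}_r\times\mathrm{SL}_r$, left-right | $\sup_m\beta_m<\infty$ | $p>r^6$ | $p\ge2r-1$ |
| (2) | the same | $\beta_m\le r^7$ | $p>r^6$ | $p>r^4$ |
| (3) | the same | $W(r^2)$ and $\beta_m\le r^6$ | $p>2r^6+r^2$ | $p>r^5$ |
| (4) | $\mathrm{GL}_r$, conjugation | $W(r^2)$ and $\beta_m\le r^2$ | $p>r^2+1$ | $p>2r$ |

For both actions Weyl's theorem fails when $p\le r$ ([DKZ], [DM, Remark 1.7]). Theorem C narrows the ranges left open in that remark, but does not close them. We also do not decide whether the exact inequality $\beta_m\le\beta_n$ holds for all $p\ge n$.

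## 2. Standard facts

Write $\nabla(\lambda)$ for a dual Weyl module and $L(\lambda)$ for its simple socle. A module is *good* if it has a filtration by dual Weyl modules. For a partition $\lambda$ with $l(\lambda)\le m$ nonzero parts, the $\mathrm{GL}_m$-module $\nabla(\lambda)$ is the Schur module $S_\lambda(K^m)$. We use the following published results.

**(F1)** Good modules are closed under extensions, tensor products, direct summands, and quotients by good submodules. A good module $M$ has $H^1(G,M)=0$. Also $\operatorname{Ext}^1(\nabla(\lambda),\nabla(\mu))=0$ unless $\lambda>\mu$. See [J1, II.4].

**(F2)** If $\lambda$ is dominant and $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all positive roots $\alpha$, then $\nabla(\lambda)$ is simple [J1, II.5.6]. Hence a module whose dominant weights all satisfy this condition is good.

**(F3)** Every $G$-module of dimension at most $p$ is semisimple [J2].

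**(F4)** $\operatorname{Sym}^d(E\otimes F)$ has a natural filtration with factors $S_\lambda E\otimes S_\lambda F$, where $|\lambda|=d$ [ABW].

**(F5)** Let $H$ be connected reductive, with maximal unipotent subgroup $U_H$, and let $M$ be a finite-dimensional $H$-module. Then $(\operatorname{Sym}M)^{U_H}$ is finitely generated [Gr2]. If $\operatorname{Sym}M$ is good, this algebra is strongly $F$-regular [Ha]. Both properties pass to the invariants of a torus, which form a direct summand.

**(F6)** (Briançon–Skoda.) If an ideal $J$ of a strongly $F$-regular local domain is generated by $s$ elements, then the integral closure $\overline{J^s}$ is contained in $J$ [HH, Theorem 5.4].

**(F7)** If some homogeneous invariants cut out the null cone, then the invariant ring is integral over the algebra they generate. If $C\to C'$ is a surjection of $G$-algebras, then $C'^G$ is integral over the image of $C^G$. Both statements are standard consequences of geometric reductivity; see [DK], [Gr2].

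**(F8)** For $m\ge n$, the algebra $P(m)^{U_m}$ is generated by the coordinates of $v_1\wedge\dots\wedge v_i$, $1\le i\le n$ [Gr2, Theorem 13.3]. In particular $R(m)^{U_m}=R(n)^{U_n}$.

We use admissibility only through the condition
$$(\Lambda)\qquad \textstyle\bigwedge^iV^*\text{ is good for every }i.$$

**Lemma 1.** *If $V$ is admissible and $p\ge n$, then $(\Lambda)$ holds. If $(\Lambda)$ holds, then $P(m)$ is good for $G$ and for $G\times\mathrm{GL}_m$, and $R(m)_d$ has a $\mathrm{GL}_m$-filtration with factors $S_\lambda(V^*)^G\otimes S_\lambda(K^m)$, $|\lambda|=d$.*

*Proof.* Suppose that $(G,V)$ is integral. Comparison with characteristic zero gives $\operatorname{ch}V^*=\sum_j\operatorname{ch}\nabla(\lambda_j)$. Each $\nabla(\lambda_j)$ has dimension at most $n\le p$ and has a simple socle, so it is simple by (F3). These modules are therefore the composition factors of $V^*$, and $V^*$ is good.

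The rest follows [DM, §6]. For $i<p$, the module $\bigwedge^iV^*$ is a summand of $(V^*)^{\otimes i}$. For $i\ge p\ge n$, it has dimension at most one. This proves $(\Lambda)$.

Now assume $(\Lambda)$, and let $\lambda'$ denote the conjugate partition of $\lambda$. The good module $\bigotimes_j\bigwedge^{\lambda'_j}V^*$ surjects onto $S_\lambda(V^*)$, with kernel filtered by modules $S_\mu(V^*)$, $\mu<\lambda$. By induction and (F1), every $S_\lambda(V^*)$ is good. Now apply (F4). Taking $G$-invariants is exact on this filtration because $H^1$ vanishes on good modules. ∎

## 3. A criterion for polarization

Capelli's identity, on which Weyl's original proof rests, gives useful information modulo $p$.

**Lemma 2.** *Let $L(\mu)$ be a composition factor of the $\mathrm{GL}_m$-module $P(m)$, and suppose that $t=l(\mu)>n$. Then $\mu_{t-n}\ge p-n$. Consequently*
$$|\mu|\ge(t-n)(p-n)+n.$$

*Proof.* Let $x_{i1},\dots,x_{in}$ be coordinates on the $i$-th copy of $V$. The Lie algebra $\mathfrak{gl}_m$ acts by $E_{ij}=\sum_kx_{ik}\,\partial/\partial x_{jk}$. For $t-n\le i,j\le t$ put $C_{ij}=E_{ij}+(t-i)\delta_{ij}$, and let
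$$C=\sum_\sigma\operatorname{sgn}(\sigma)\,C_{\sigma(t-n),\,t-n}\cdots C_{\sigma(t),\,t},$$
where $\sigma$ runs over the permutations of $\{t-n,\dots,t\}$.

Capelli's identity for $n+1$ vectors in dimension $n$ says that $C$ acts as zero on polynomials [We, Chapter II]. This is an identity over $\mathbb Z$, so $C$ kills $P(m)$ and its subquotient $L(\mu)$.

A highest weight vector of $L(\mu)$ is killed by $E_{ij}$ for $i<j$. Reading each product from the right, we see that only $\sigma=1$ contributes on this vector. Hence
$$\prod_{j=t-n}^t(\mu_j+t-j)\equiv0\pmod p.$$
All the factors are positive, so one of them is at least $p$. The largest is $\mu_{t-n}+n$. Thus the first $t-n$ parts of $\mu$ are at least $p-n$, and the next $n$ parts are at least $1$. ∎

**Proposition 3.** *Let $\ell\ge n$. If $\beta_t<(t-n)(p-n)+n$ for all $t>\ell$, then $W(\ell)$ holds.*

*Proof.* Let $A\subset R(m)$ be the algebra generated by the translates of $R(\ell)$. Suppose that $A_d\ne R(m)_d$, with $d$ minimal. Then $A_d$ contains all decomposable invariants of degree $d$, that is, all sums of products of invariants of lower degree.

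Choose a composition factor $L(\mu)$ of $R(m)_d/A_d$, and put $t=l(\mu)$. There is an invariant $f\notin A$ of multidegree $\mu$. It lies in $R(t)$, so $t>\ell$. It is indecomposable, so $|\mu|=d\le\beta_t$. This contradicts Lemma 2. ∎

The proposition uses no hypothesis on the group. The idea of combining polarization in low degrees with a bound on $\beta_t$ that is linear in $t$ comes from [DM].

## 4. Proof of Theorem A(1) and A(3)

The next lemma replaces Derksen's quadratic degree bound [De], which is used in [DM], by a linear one.

**Lemma 4.** *Let $S$ be a finitely generated, strongly $F$-regular graded domain with $S_0=K$ and $\dim S\le s$, where $s\ge1$. Suppose that $S$ is integral over its subalgebra generated in degrees $\le c$. Then $\beta(S)\le sc$.*

*Proof.* Let $I$ be the ideal generated by $S_1,\dots,S_c$, and let $f\in S_d$ with $d>sc$. There is an equation
$$f^k+a_1f^{k-1}+\dots+a_k=0$$
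in which $a_i$ is homogeneous of degree $id$ and is a polynomial in elements of $S_1,\dots,S_c$. Every monomial in $a_i$ has at least $is$ factors, so $a_i\in I^{is}$. Thus $f\in\overline{I^s}$.

Localize at $\mathfrak m=S_{>0}$. Since $K$ is infinite, $I_{\mathfrak m}$ has a reduction $J$ generated by $s$ elements. By (F6),
$$f\in\overline{I_{\mathfrak m}^s}=\overline{J^s}\subset J\subset I_{\mathfrak m}.$$
As $I$ is homogeneous, it follows that $f\in I$. Since $d>c$, the element $f$ is decomposable. ∎

As in [DM, Lemma 8.2], invariants of degree $\le\gamma$ cut out the null cone of $V^m$ for every $m$. Indeed, take a tuple outside the null cone, and choose at most $n$ of its entries with the same span. The original tuple is the image of this subtuple under an equivariant linear map. So the subtuple also lies outside the null cone, and some homogeneous invariant of positive degree $\le\gamma$ does not vanish on it.

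By (F7), $R(m)$ is therefore integral over its subalgebra generated in degrees $\le\gamma$. If $\gamma=1$, that subalgebra is generated by linear forms, so it is integrally closed in $P(m)$. It then equals $R(m)$, and $W(n)$ holds.

Under $(\Lambda)$, the algebra $R(m)=(P(m)^{U_G})^T$ is strongly $F$-regular by Lemma 1 and (F5). Lemma 4 gives
$$\beta_m\le mn\gamma\qquad\text{for all }m.\tag{$*$}$$

**Proof of A(1).** Let $p>n(n+1)\gamma$. Then $(\Lambda)$ holds by Lemma 1, and $p-n\ge n\gamma$. For $t=n+1+j$ with $j\ge0$, the bound $(*)$ gives
$$(t-n)(p-n)+n=p+j(p-n)>tn\gamma\ge\beta_t.$$
Apply Proposition 3 with $\ell=n$. ∎

**Proof of A(3).** If $R(n)=K$, then $\gamma=1$ and the claim is trivial. Otherwise put $d=\beta_n\ge\gamma$ and take $m>\max(n,d)$. The quotient of $R(m)_d$ by the decomposable invariants is nonzero. Let $L(\mu)$ be a simple quotient of it.

By $W(n)$, the image of $R(n)_d$ generates $L(\mu)$. So $L(\mu)$ has a weight supported on the first $n$ coordinates. Since $\mu$ dominates this weight, $l(\mu)\le n$.

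By Lemma 1, $L(\mu)$ is a quotient of some $S_\lambda(K^m)$, hence of $(K^m)^{\otimes d}$. The latter is generated by $e_1\otimes\dots\otimes e_d$. So $(1^d,0^{m-d})$ is a weight of $L(\mu)$.

Write $\mu=\mu^0+p\mu^1$ with partitions $\mu^0,\mu^1$, where consecutive parts of $\mu^0$ differ by less than $p$. By Steinberg's tensor product theorem [J1, II.3.17], $L(\mu)$ is the tensor product of $L(\mu^0)$ and the Frobenius twist of $L(\mu^1)$. If $\mu^1\ne0$, every weight of $L(\mu)$ would have a coordinate $\ge p$. Hence $\mu^1=0$, and
$$\gamma\le d=\sum_{i=1}^n i(\mu_i-\mu_{i+1})\le(p-1)\frac{n(n+1)}2.\qquad∎$$

## 5. An explicit bound for the null cone

We combine Derksen's use of the degree of an orbit closure [De] with Haboush's use of Steinberg modules [Hab].

**Proposition 5.** *Let $X$ be any finite-dimensional $G$-module with weights bounded by $a$, and put $\Delta=(2ga)^g$. The null cone of $X$ is cut out by invariants of degree at most $(2ga)^{g(g+1)}$. If $p\ge2a\Delta$, then degree $\Delta$ suffices.*

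*Proof.* Let $v$ lie outside the null cone. Put $Y=\overline{Gv}$ and $e=\dim Y\le g$. Then $0\notin Y$. It suffices to find an invariant $f$ within the stated degree bound with $f(0)=1$ and $f(v)=0$. Some homogeneous component of $f$ of positive degree is then nonzero at $v$.

*The degree of $Y$.* Give the big cell $\Omega\subset G$ its $g$ coordinates, coming from $T$ and the root subgroups. A root subgroup $x_\alpha(u)$ acts on $X$ by a matrix of degree at most $a$ in $u$, because the coefficient of $u^k$ raises $\langle\chi,\alpha^\vee\rangle$ by $2k$. So the orbit map $\Omega\to Y$ is given by Laurent polynomials with all exponents in $[-a,a]$.

Choose $g-e$ of the coordinates that form a transcendence basis of $K(\Omega)$ over $K(Y)$. The resulting map $\Omega\to Y\times\mathbb A^{g-e}$ is dominant. So after giving these coordinates general values, we still have a dominant map to $Y$, now in $e$ variables.

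It follows that the polynomials of degree $\le j$ restrict to a space of functions on $Y$ of dimension at most $(2aj+1)^e$. Hence $\deg Y\le e!\,(2a)^e\le\Delta$.

An irreducible variety of degree at most $\Delta$ is cut out set-theoretically by polynomials of degree at most $\Delta$ [He, Proposition 3]. Let $N$ be the $G$-module of polynomials of degree $\le\Delta$ that vanish on $Y$. Evaluation at $0$ then gives an exact sequence
$$0\to N_0\to N\to K\to0.$$
Every weight $\chi$ of $N$ satisfies $|\langle\chi,\alpha^\vee\rangle|\le a\Delta$.

*The case $p\ge2a\Delta$.* Since $\langle\rho,\alpha^\vee\rangle\le g\le a\Delta$, the module $N_0$ is good by (F2). So $1\in K$ lifts to an invariant $f\in N$, as required.

*The case $p<2a\Delta$.* Let $q$ be the least power of $p$ exceeding $a\Delta$. Then $q\le pa\Delta<(2a\Delta)^2$. Pass to a central cover of $G$ on which $\rho$ is a character; this does not change the invariants. The Steinberg module $\mathrm{St}=\nabla((q-1)\rho)$ is self-dual of dimension $q^u$, where $u\le(g-1)/2$ is the number of positive roots [J1, II.3.18].

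For every weight $\chi$ of $N_0$, the weight $(q-1)\rho+\chi$ is dominant. By the tensor identity and Kempf's vanishing theorem, $\mathrm{St}\otimes N_0$ is good. Hence $\operatorname{End}(\mathrm{St})\otimes N_0$ is good, and the identity of $\mathrm{St}$ lifts to an invariant $\Phi\in\operatorname{End}(\mathrm{St})\otimes N$.

Thus $\Phi:X\to\operatorname{End}(\mathrm{St})$ is an equivariant polynomial map of degree $\le\Delta$, with $\Phi(0)=1$ and $\Phi(v)=0$. Take $f=\det\Phi$. Its degree is at most
$$\Delta q^u\le(2a\Delta)^g\le(2ga)^{g(g+1)}.\qquad∎$$

**Proof of A(2).** If $p>n(n+1)a\Delta$, then $p\ge2a\Delta$. Proposition 5 for $X=V^n$ gives $\gamma\le\Delta$. Hence $p>n(n+1)\gamma$. ∎

## 6. Proof of Theorem B

### The uniform bound

We prove B(1) assuming only $(\Lambda)$, which suffices by Lemma 1. We may assume $m\ge n$. Put $B=R(n)^{U_n}=R(m)^{U_m}$, with weight spaces $B_\lambda$.

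The first inequality comes from combining Lemma 1 with Grosshans's contraction theorem ([Gr1, Theorems 8 and 16]; see also [Gr3, Theorem 11 and Lemma 12], where it is applied to vector invariants). That theorem says the following. A commutative $\mathrm{GL}_m$-algebra $A$ with a good filtration has an exhaustive increasing filtration by submodules, indexed by $\mathbb N$ and compatible with products, such that
$$\operatorname{gr}A\cong\bigoplus_\lambda(A^{U_m})_\lambda\otimes\nabla(\lambda).$$
The product on the right is the product of $A^{U_m}$ tensored with the Cartan products $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$, and the Cartan products are surjective.

By Lemma 1 this applies to $A=R(m)$. The summand indexed by $\lambda$ has degree $|\lambda|$. If $|\lambda|>\beta(B)$, then $B_\lambda=\sum B_\mu B_\nu$, summed over nonzero $\mu,\nu$ with $\mu+\nu=\lambda$. By surjectivity of the Cartan products, all of $B_\lambda\otimes\nabla(\lambda)$ is then decomposable. So $\operatorname{gr}R(m)$ is generated in degrees $\le\beta(B)$. Lifting generators gives $\beta_m\le\beta(B)$.

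It remains to bound $\beta(B)$. By Lemma 1 and (F5) for $G\times\mathrm{GL}_n$, the algebra $B=(P(n)^{U_G\times U_n})^T$ is finitely generated and strongly $F$-regular. Its dimension is at most $n^2$.

Let $X=\bigoplus_{i=1}^n\bigwedge^iV$, whose weights are bounded by $na$. By (F8), there is a $G$-equivariant surjection $K[X]\to P(n)^{U_n}$ that multiplies degrees by at most $n$. By (F7) and Proposition 5, $B$ is integral over its subalgebra generated in degrees $\le n(2gna)^{g(g+1)}$. Lemma 4 now gives $\beta(B)\le n^3(2gna)^{g(g+1)}$. ∎

### Sharpness

Let $G=\mathrm{SL}(E)$, where $E$ has basis $x,y$. Put
$$V=\operatorname{Sym}^pE,\qquad L=\langle x^p,y^p\rangle\subset V,\qquad H=\operatorname{Sym}^{p-1}E.$$
Then $L$ is a submodule of $V$, and $H$ is simple and self-dual. The argument is modelled on the indecomposability of long traces in small characteristic [DKZ].

*Step 1: every multilinear invariant $F$ on $V^k$, $k\ge1$, vanishes on $L^k$.*

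Let $D$ be one of the Lie algebra elements $x\partial_y$ and $y\partial_x$. It kills $L$, so invariance gives $F(Dv,w_2,\dots,w_k)=0$ for $v\in V$ and $w_i\in L$. Now use $x^p=x\partial_y(x^{p-1}y)$ and $y^p=y\partial_x(xy^{p-1})$.

*Step 2: there is an equivariant linear map $\theta:V^{\otimes4}\to\operatorname{End}H$ with $\operatorname{tr}\circ\,\theta\ne0$.*

Suppose $p$ is odd, and put $k=(p+1)/2$. Consider the transvectant $\tau:V\otimes V\to H$ given by
$$\tau(f,h)=\sum_{i=0}^k(-1)^i\binom ki(\partial_x^{k-i}\partial_y^if)(\partial_x^i\partial_y^{k-i}h).$$
For $f=x^{p-1}y$ and $h=xy^{p-1}$ only the terms $i=0,1$ contribute, and
$$\tau(f,h)=k(k-1)\big((k-1)!\big)^2(xy)^{p-k}\ne0.$$
So $\tau$ is surjective, and $\theta=\tau\otimes\tau$ maps onto $H\otimes H\cong\operatorname{End}H$.

If $p=2$, then $H=E$ and $V\cong\operatorname{End}(E)/K\cdot1$. Take $\theta(A_1,A_2,A_3,A_4)=[A_1,A_2][A_3,A_4]$. Its value at $(e_{11},e_{12},e_{21},e_{11})$ has trace $1$.

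*Step 3: there is an equivariant bilinear map $\psi:V\times V\to\operatorname{End}H$ with $\psi(x^p,y^p)=1$.*

Multiplication $L\otimes H\to\operatorname{Sym}^{2p-1}E$ is an isomorphism, as one sees on monomials. So multiplication $V\otimes H\to\operatorname{Sym}^{2p-1}E$ gives an equivariant retraction $V\otimes H\to L\otimes H$. Regard it as a map $\phi:V\to L\otimes\operatorname{End}H$. Then $\phi(w)=w\otimes1$ for $w\in L$.

Let $\omega$ be the invariant alternating form on $L$ with $\omega(x^p,y^p)=1$. Define $\psi(v,v')$ from $\phi(v)\otimes\phi(v')$ by applying $\omega$ to the two factors $L$ and composing the two endomorphisms.

*Step 4: conclusion.* For even $m\ge4$, consider the multilinear invariant
$$F_m=\operatorname{tr}\big(\theta(v_1,v_2,v_3,v_4)\,\psi(v_5,v_6)\cdots\psi(v_{m-1},v_m)\big).$$
By Steps 2 and 3, it is nonzero at a tuple with at most four entries outside $L$.

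Suppose $\beta_m<m/4$. Then $F_m$ is a linear combination of products of at least five multilinear invariants in disjoint nonempty sets of variables. At our tuple, one factor of each product has all its arguments in $L$. That factor vanishes by Step 1, a contradiction. ∎

**Remark.** In this example $V^*$ is not good. If one requires $V^*$ to be good, boundedness still fails for $n=2p-1$.

Take $V=(\operatorname{Sym}^{2p-2}E)^*$. The dual of multiplication embeds $V$ in $(H\otimes H)^*\cong\operatorname{End}H$. The image contains $1$, because the invariant form on $H$ sends $(f,h)$ to the coefficient of $(xy)^{p-1}$ in $fh$. Since $(V^*)^G=0$, every multilinear invariant vanishes at $(1,\dots,1)$. But $\operatorname{tr}(v_1\cdots v_m)\ne0$ when $v_1,v_2$ are the two extreme weight vectors and the other entries are $1$. As in Step 4, $\beta_m\ge m/2$ for $m\ge2$.

## 7. Proof of Theorem C

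Here $n=r^2$.

### The left-right action

Write $V^*=E\otimes F$ and $G=\mathrm{SL}(E)\times\mathrm{SL}(F)$. Put $Q=r^4-r^3$. In every characteristic, $\beta_t\le tQ$ for all $t$ [DM, Theorem 1.5].

**(1)** A weight of $\bigwedge^i(E\otimes F)$ has all its coordinates, for both $\mathrm{GL}(E)$ and $\mathrm{GL}(F)$, in $[0,r]$. So $\langle\lambda+\rho,\alpha^\vee\rangle\le2r-1$ for each of its dominant weights $\lambda$. If $p\ge2r-1$, then $(\Lambda)$ holds by (F2), and the uniform bound of §6 applies.

**(2)** Let $p>r^4$ and $t\ge r^3+r^2$. Then
$$(t-n)(p-n)>\frac{tr}{r+1}(r^4-r^2)=tQ.$$
Proposition 3 gives $W(r^3+r^2)$. Hence $\beta_m\le(r^3+r^2)Q<r^7$.

**(3)** Let $p>r^5$. Then $p-n>(r+1)Q$. Also $t-n\ge t/(r+1)$ for $t\ge r^2+r$. Proposition 3 gives $W(r^2+r)$, so
$$\beta_m\le(r^2+r)Q=r^6-r^4\qquad\text{for all }m.$$
Invariants occur only in degrees divisible by $r$. It therefore suffices to show that $R(n)_d$ generates the $\mathrm{GL}_m$-module $R(m)_d$ when $m\ge n$ and $d=kr\le r^6-r^4$.

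Put $Y=F\otimes K^m$ and $\lambda=(k^r)$. By (F1) and (F4), $\operatorname{Sym}^d(E\otimes Y)^{\mathrm{SL}(E)}\cong S_\lambda Y$. Thus $R(m)_d\cong(S_\lambda Y)^{\mathrm{SL}(F)}$.

The hook lengths of $\lambda$ are at most $k+r-1<p$, so $\lambda$ is a $p$-core. By the linkage principle [J1, II.6], partitions in the same block of $\mathrm{GL}(Y)$ have the same $p$-core. So no other partition of $d$ lies in the block of $\lambda$.

The module $Y^{\otimes d}$ is good, and $S_\lambda Y$ occurs in its good filtration. Its component in the block of $\lambda$ is therefore filtered by copies of $S_\lambda Y$. By (F1), $S_\lambda Y$ is a direct summand of $Y^{\otimes d}$.

Consequently $R(m)_d$ is a direct summand of $(F^{\otimes d})^{\mathrm{SL}(F)}\otimes(K^m)^{\otimes d}$, so it is a tilting module for $\mathrm{GL}_m$. Tilting modules and simple modules are isomorphic to their contravariant duals [J1, II.2.12 and II.E.6]. Hence every simple quotient $L(\mu)$ of $R(m)_d$ is also a submodule, and (F8) gives $l(\mu)\le n$.

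The $\mu$-weight space of $R(m)_d$ then lies in $R(n)_d$. So $R(n)_d$ has nonzero image in every simple quotient of $R(m)_d$, and therefore generates it. This proves $W(n)$. ∎

### Conjugation

We use Razmyslov's sign argument [Ra], with Lemma 2 in place of the semisimplicity of $K\mathfrak S_d$.

Let $\dim E=r$, $p>2r$ and $d>r^2$. Let $J$ be the kernel of $K\mathfrak S_d\to\operatorname{End}(E^{\otimes d})$, and let $\iota$ be the automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ of $K\mathfrak S_d$. The ideal $J$ contains the antisymmetrizer on any $r+1$ letters. So $\iota(J)$ contains the symmetrizer on any $r+1$ letters.

**Claim.** $J+\iota(J)=K\mathfrak S_d$.

Suppose not. Then some simple module $D$ is killed by both ideals. Since $K\mathfrak S_d/J$ acts faithfully on $E^{\otimes d}$, the module $D$ is a composition factor of $E^{\otimes d}$.

Now $E^{\otimes d}$ is the $(1^d)$-weight space of $\operatorname{Sym}^d(E\otimes K^d)$. Taking this weight space is exact, and it sends simple polynomial $\mathrm{GL}_d$-modules of degree $d$ to simple $\mathfrak S_d$-modules or zero [Gre, §6.2]. So $D$ is the $(1^d)$-weight space of a composition factor $L(\mu)$ of $\operatorname{Sym}^d(E\otimes K^d)$.

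The action on $L(\mu)$ extends to all $d\times d$ matrices $h$. For $w\in D$, the vector $hw$ is linear in each column of $h$. Hence $L(\mu)$ is spanned by the vectors $h_\varphi w$, where $\varphi$ is a self-map of $\{1,\dots,d\}$ and $h_\varphi e_i=e_{\varphi(i)}$. The vector $h_\varphi w$ has weight $(|\varphi^{-1}(j)|)_j$.

If $|\varphi^{-1}(1)|>r$, let $s$ be the symmetrizer on $r+1$ letters of this fibre. Then $(r+1)!\,h_\varphi w=h_\varphi sw=0$, so $h_\varphi w=0$. It follows that $\mu_1\le r<p-r$. Lemma 2, applied in dimension $r$, now forces $l(\mu)\le r$. So $d=|\mu|\le r^2$, a contradiction. This proves the claim.

Write $1=u+\iota(w)$ with $u,w\in J$. Then $u+w\in J$ equals $1$ plus a combination of odd permutations. Multiplying by a $d$-cycle $c$, we see that $c$ is congruent modulo $J$ to a combination of permutations of the opposite sign. None of these is a $d$-cycle.

The function $\operatorname{tr}(\sigma\circ X_1\otimes\dots\otimes X_d)$ is a product of traces of words, one for each cycle of $\sigma$. So $\operatorname{tr}(X_1\cdots X_d)$ is a polynomial in traces of shorter words.

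By Donkin's theorem [Do], $R(m)$ is generated by the coefficients of the characteristic polynomials of words in the matrices. Since $p>r$, Newton's identities show that traces of words suffice. By the previous paragraph, words of length $k\le r^2$ suffice, so $\beta_m\le r^2$.

Finally, let $m\ge r^2$. The trace of a word of length $k\le r^2$ is the image of $\operatorname{tr}(X_1\cdots X_k)\in R(r^2)$ under an $m\times m$ matrix. Since $\mathrm{GL}_m$ is dense in the space of such matrices, this trace lies in the span of the $\mathrm{GL}_m$-translates of $R(r^2)$. This proves $W(r^2)$. ∎
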